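# Cutting rectangles: a short proof of the Bezrukavnikov–Finkelberg–Schechtman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that factorizable sheaves and modules over the small quantum group form equivalent braided tensor categories. The quantum group, its modules and its R-matrix are all read off from the compactly supported cohomology of symmetric powers of rectangles. The equivalence follows by induction on the number of points. The proof is the same for every coefficient field and every quantum parameter.

## Introduction

The main theorem of Bezrukavnikov, Finkelberg and Schechtman [BFS, 0.6.14, III.17.1, III.18.4] says that vanishing cycles identify finite factorizable sheaves with graded modules over the small quantum group, as braided tensor categories. I know of two proofs.

* The original proof fills Parts I–III of [BFS], about 120 pages. It develops vanishing cycles and their duality for real arrangements, computes with explicit chains, and proves an additivity theorem. It then deduces the equivalence from rigidity and the projectivity of the Steinberg module. A generic parameter needs a separate argument, and some topological steps are only sketched.
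* The second proof is due to Gaitsgory, following ideas of Lurie [G; GL, §29; CF]. It combines Koszul duality between Hopf algebras and $E_2$-algebras with the comparison between $E_2$-algebras and factorization algebras. It also gives a derived equivalence, which is not considered here. It is conceptually the simplest known proof, but those two $\infty$-categorical theories do the work.

Kapranov and Schechtman [KaS] proved the analogous statement for algebras directly, using Cousin complexes. They proposed modules as a further problem.

**What is new.** We prove the whole theorem, including the braiding, by one elementary argument valid for any field, any parameter and any symmetric form. It needs no higher algebra, Koszul duality, Verdier duality, cell decompositions, rigidity or Steinberg module. From [BFS] we take only definitions.

The proof has three ingredients.

1. The vanishing $H_c^*([0,\infty))=0$ replaces the isotopy and additivity arguments (Lemma 1).
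2. Base change for a rectangle cut in four gives the bialgebra axiom, the tensor product and the R-matrix (Lemma 2).
3. A Mayer–Vietoris complex in low degrees (Lemma 5) identifies the algebra and drives the induction.

**Credits.** A square with alternating boundary conditions is a familiar source of Hopf algebras in topological field theory; see [JR] and its references. For twisted homology of configuration spaces, see [SV, FW, BM]. The cover in Lemma 5 is of a kind standard in factorization homology; compare [BFS, IV.8]. The induction follows the gluing idea of MacPherson–Vilonen [MV] and uses the tilting extension of [BBM]. Truncated factorizable sheaves without a marked point appear in [CER]. No result of these papers is assumed.

**Standard facts used.**

* **(S1)** Base change, the Künneth formula, the open–closed triangle, and Mayer–Vietoris for finite open or closed covers, all for $R\Gamma_c$ [KS, Ch. II].
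* **(S2)** A deformation retraction each of whose tracks stays in one stratum preserves the cohomology of a constructible complex. If a contracting linear action of $\mathbb R_{>0}$ preserves the strata, then $R\Gamma_c$ of a compact (respectively open) star-shaped neighbourhood of the origin is the stalk (respectively costalk) there [KS, §§2.7, 3.7].
* **(S3)** Perverse sheaves and their morphisms glue over open covers. Let $j$ be the inclusion of the complement of a point, and let $\mathcal F$ be perverse. At that point the stalk of ${}^pH^0j_!\mathcal F$ lies in degrees $\le-2$, and the costalk of ${}^pH^0Rj_*\mathcal F$ lies in degrees $\ge2$ [BBD, §§1.4, 2.1].
* **(S4)** Nearby cycles commute with proper direct images, and with external product by a fixed $\mathbb R$-constructible complex [KS, Ch. VIII; Sch, Ch. 1].

## 1. Statement

### Modules

Let $k$ be a field, $I$ a finite set, and $X\supset\mathbb Z[I]$ a lattice with a symmetric form $\mu\cdot\mu'\in\frac1\varpi\mathbb Z$. Fix $\zeta^{1/\varpi}\in k^\times$. In [BFS], $X$ is the weight lattice and $I$ is the set of simple roots. For vectors $m,m'$ of weights $\mu,\mu'\in X$, put
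$$c(m\otimes m')=\zeta^{\mu\cdot\mu'}\,m'\otimes m .$$

Let ${}'\mathfrak f$ be the free algebra on generators $\theta_i$ of weight $-i$. Make ${}'\mathfrak f\otimes{}'\mathfrak f$ an algebra using $c$, and let $r$ be the algebra map with $r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$. Lusztig's form [L, 1.2] is the graded bilinear form determined by
$$(1,1)=1,\qquad(\theta_i,\theta_j)=\delta_{ij},\qquad(a,bb')=(r(a),b\otimes b').$$
Explicitly, $(\theta_{i_1}\cdots\theta_{i_n},\theta_{j_1}\cdots\theta_{j_n})$ is a sum over the permutations matching the two words, with a factor $\zeta^{i_p\cdot i_q}$ for each inverted pair. So the form is symmetric and invariant under reversal of words. Let $\mathfrak f$ be the quotient of ${}'\mathfrak f$ by its radical.

A *module* is an $X$-graded space with operators $\theta_i$ and $\epsilon_i$, of weights $-i$ and $i$, subject to two conditions. First, $b(\theta)=b(\epsilon)=0$ for every $b$ in the radical. Second, for $m$ of weight $\mu$,
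$$\epsilon_i\theta_jm=\zeta^{i\cdot j}\theta_j\epsilon_im+\delta_{ij}(1-\zeta^{-2i\cdot\mu})m.\tag{1}$$

Let $\mathcal O$ be the category of modules with finite-dimensional weight spaces and with weights in finitely many sets $\lambda-\mathbb N[I]$. Its finite-dimensional objects form the category $\mathcal C$ of [BFS, 0.2.11].

On a tensor product, $\xi=\theta_i$ or $\epsilon_i$ acts by
$$\xi(m\otimes m')=\xi m\otimes m'+\zeta^{-i\cdot\mu}\,m\otimes\xi m'.\tag{2}$$
Put $\delta(m)=\sum_b b\otimes b^\dagger(\epsilon)m$, where $b$ runs over a homogeneous basis of $\mathfrak f$ and $b^\dagger$ is the dual basis with words reversed. The braiding is the usual R-matrix
$$R=(\mathrm{action}\otimes1)(1\otimes c)(\delta\otimes1).\tag{3}$$
It equals $c$ on highest weight vectors, as in [BFS, 0.2.20].

### Factorizable sheaves

For $S\subset\mathbb C$ and $\nu\in\mathbb N[I]$, let $\operatorname{Sym}^\nu S$ be the space of effective $I$-coloured divisors of degree $\nu$ on $S$. Write $|\nu|$ for the number of points, and put $\operatorname{Sym}S=\bigsqcup_\nu\operatorname{Sym}^\nu S$. A point of colour $i$ has weight $-i$. We stratify $\operatorname{Sym}\mathbb C$ by the collisions of points with each other and with any marked points.

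The *twist* of two distinct points $z,z'$ of weights $\mu,\mu'$ is the following rank one local system. A continuous choice of $t\in\mathbb R$ with $t\equiv\arg(z'-z)\bmod\pi$ trivializes it, and
$$\text{replacing }t\text{ by }t+\pi\text{ multiplies the coordinate by }\zeta^{\mu\cdot\mu'}.\tag{4}$$
For two disjoint configurations, $\widetilde\boxtimes$ denotes the external product tensored with the twists of all pairs having one point in each. Marked points count as points.

On the locus of distinct points, tensor together the twists of all pairs and one copy of $k[1]$ for each point. The copies of $k[1]$ give the shifted sign local system. Let $\mathcal I$ be the intermediate extension to $\operatorname{Sym}\mathbb C$. On pairs of disjoint divisors, addition is a local isomorphism. Hence there is an associative and commutative isomorphism $\mathrm{add}^*\mathcal I\cong\mathcal I\,\widetilde\boxtimes\,\mathcal I$.

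Now mark the origin and give it a weight $\lambda$. A *factorizable sheaf* [BFS, III.4] is a perverse sheaf $\mathcal X=(\mathcal X^\nu)$ on $\operatorname{Sym}\mathbb C$, constructible for our stratification, with isomorphisms
$$\mathrm{add}^*\mathcal X\cong\mathcal I\,\widetilde\boxtimes\,\mathcal X.\tag{5}$$
These are given on pairs $(D,D')$ with $D$ outside and $D'$ inside a circle centred at $0$. They are associative for two concentric circles, and are the identity for $D=0$.

Morphisms are maps commuting with (5). One may replace $\lambda$ by $\lambda+\beta$, for $\beta\in\mathbb N[I]$, by pushing forward along $D\mapsto D+\beta\cdot0$. Taking the direct limit over $\lambda$ in each coset of $\mathbb Z[I]$, and the direct sum over cosets, gives the category $\widetilde{\mathcal{FS}}$.

The isomorphism (5) extends associatively to all pairs with $D$ disjoint from $D'$ and $0$. Indeed, locally write $D'=D''+D_0$, with $D_0$ inside a small circle and $D,D''$ outside it. Split off $D_0$ by (5), factorize $\mathcal I$ at $D+D''$, and recombine $D''$ with $D_0$. By associativity the result does not depend on the circle, so these local isomorphisms glue.

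The tensor structure is defined as follows [BFS, 0.5, III.10–11]. Given $\mathcal X_1,\dots,\mathcal X_r$ and distinct marked points $z=(z_1,\dots,z_r)$, put $\mathcal X_a$ in a small disc around $z_a$ and $\mathcal I$ outside the discs. By (5), the products $\mathcal I\,\widetilde\boxtimes\,\mathcal X_1\widetilde\boxtimes\cdots\widetilde\boxtimes\,\mathcal X_r$ glue to a sheaf $\mathcal X_z$. It factorizes in the same way and varies in a family with $z$.

* The product $\mathcal X_1\otimes\mathcal X_2$ is the sheaf of nearby cycles as real points $z_1<z_2$ tend to $0$.
* The braiding is the monodromy of a clockwise half-turn.
* The associator comes from the base change maps that compare both iterated products with the nearby cycles along $z_1<z_2<z_3$.
* The unit is $\mathcal I$, with $\lambda=0$.

Let $\Phi(\mathcal X)$ be the graded space whose component of weight $\lambda-\nu$ is the space of vanishing cycles of $\mathcal X^\nu$ at the origin, for the sum of the coordinates. Let $\mathcal{FS}$ consist of the $\mathcal X$ with $\dim\Phi(\mathcal X)<\infty$.

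> **Theorem.** For every $k$ and $\zeta$, the canonical and variation maps make $\Phi$ an equivalence of braided tensor categories $\widetilde{\mathcal{FS}}\to\mathcal O$. In particular it restricts to such an equivalence $\mathcal{FS}\to\mathcal C$.

We construct $\Phi$ and its operators directly, and identify it with vanishing cycles in §7. A subscript $\nu$ always refers to divisors of degree $\nu$.

## 2. Cutting rectangles

A *rectangle* is a product of two bounded intervals, which may be points. It is *half-open* if at least one of the two intervals is half-open.

For a locally closed finite union $S$ of rectangles, put
$$F(S)=\bigoplus_\nu R\Gamma_c(\operatorname{Sym}^\nu S,\ \cdot\ ).$$
The coefficients are $\mathcal X$ if $S$ contains the marked point. If $S$ is *unmarked*, that is, contains no marked point, they are $\mathcal I$. Three rules follow from (S1), (S2) and factorization.

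**Base change.** An open subset $U\subset S$ gives $\mathrm{ext}:F(U)\to F(S)$. A closed subset $Z\subset S$ gives $\mathrm{res}:F(S)\to F(Z)$. Here $U$ and $Z$ contain the same marked points as $S$. The composite $F(U)\to F(S)\to F(Z)$ equals $F(U)\to F(U\cap Z)\to F(Z)$.

**Künneth.** Let $S$ and $S'$ be disjoint. A continuous branch of $\arg(z'-z)$ on $S\times S'$ trivializes the twist between them. It identifies $R\Gamma_c$ of $\operatorname{Sym}S\times\operatorname{Sym}S'$ with $F(S)\otimes F(S')$. Such a branch exists in every case below. If $S$ and $S'$ are open in their union, this product is $F(S\sqcup S')$.

**Stalks.** Let $S$ be a compact (respectively open) rectangle. Let $p$ be an interior point, equal to $0$ if $S$ is marked. Then $F(S)_\nu$ is the stalk (respectively costalk) at $\nu\cdot p$. The support conditions for perverse sheaves and intermediate extensions give these degrees:

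| coefficients | stalk | costalk |
|---|---|---|
| $\mathcal X^\nu$ | $\le0$ | $\ge0$ |
| $\mathcal I^\nu$, one point | $-1$ | $1$ |
| $\mathcal I^\nu$, two or more points | $\le-2$ | $\ge2$ |

**Lemma 1.** *Let $T\subset S$ be an unmarked rectangle, and let $S'=S\setminus T$.*

*(a) If $T$ is closed in $S$, the cone of $F(S')_\nu\to F(S)_\nu$ is an iterated extension of the complexes $F(T)_\alpha\otimes F(S')_{\nu-\alpha}$ with $\alpha\ne0$. If $T$ is open in $S$, the same holds for the fibre of $F(S)_\nu\to F(S')_\nu$.*

*(b) If $T$ is half-open, then $F(T)=k$. Hence the map in (a) is an isomorphism.*

*Proof.* (a) Filter $\operatorname{Sym}^\nu S$ by the number of points in $T$, and apply Künneth.

(b) Identify the half-open interval with $[0,\infty)$. For $\alpha\neq0$, translating all points simultaneously in that coordinate gives $\operatorname{Sym}^\alpha T\cong B\times[0,\infty)$. Here $B$ is the locus where the least value of that coordinate is $0$. Each ray lies in one stratum, and $H_c^*([0,\infty))=0$. So the direct image of $\mathcal I$ to $B$ with proper supports vanishes. ∎

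We cut a rectangle $S$ in two ways, always avoiding marked points. A *vertical cut* deletes a vertical line and gives
$$\mathrm{ext}:F(S_{\rm left})\otimes F(S_{\rm right})\to F(S),\qquad\arg(z_{\rm right}-z_{\rm left})\in(-\tfrac\pi2,\tfrac\pi2).$$
A *horizontal cut* deletes an open horizontal strip and gives
$$\mathrm{res}:F(S)\to F(S_{\rm lower})\otimes F(S_{\rm upper}),\qquad\arg(z_{\rm upper}-z_{\rm lower})\in(0,\pi).$$

**Lemma 2.** *For a vertical and a horizontal cut of the same rectangle,*
$$\mathrm{res}\circ\mathrm{ext}=(\mathrm{ext}\otimes\mathrm{ext})(1\otimes c\otimes1)(\mathrm{res}\otimes\mathrm{res}).$$

*Proof.* By base change, the left side restricts to the four remaining pieces and then extends. The two steps use the same branch for five of the six pairs of pieces. For the upper left and lower right pieces, the branch changes from $(-\frac\pi2,0)$ to $(\frac\pi2,\pi)$. By (4) this contributes $c$. ∎

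## 3. The algebra and the module

Consider unmarked rectangles of the form
$$Q=(x_0,x_1)\times[y_0,y_1].$$
Enlarging either interval at either end adds a half-open rectangle. So by Lemma 1 and base change, all the $F(Q)$ are canonically identified. Call the result $A$.

Consider also three shapes of rectangle with $0$ in the interior:
$$P_1=(x_0,x_1)\times[y_0,y_1),\quad P_2=(x_0,x_1]\times[y_0,y_1),\quad P_3=(x_0,x_1]\times[y_0,y_1].$$
Thus $P_1$ includes its bottom side, $P_2$ also its right side, and $P_3$ also its top side. Each contains $\sigma=(x_0,0]\times\{0\}$ as a closed subset.

Lemma 1 gives isomorphisms
$$F(P_1)\to F(P_2)\to F(P_3)\to F(\sigma).$$
For the last one, delete the parts with $y>0$ and $y<0$, and then the segment $(0,x_1]$. Lemma 1 also identifies the $F(\sigma)$ for different $x_0$. Call the result $M$.

By base change, every extension or restriction map between rectangles of shape $Q$ is the identity of $A$. Every such map between rectangles of shapes $P_1,P_2,P_3$ is the identity of $M$.

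**Lemma 3.** *The complexes $A_\nu$ and $M_\nu$ are finite-dimensional vector spaces in cohomological degree $0$.*

*Proof.* We use induction on $|\nu|$, Lemma 1(a), and the table.

Attach a compact rectangle $T$ along the left side of $Q$ or $P_3$. The union $S$ is half-open unmarked, or compact, so $F(S)$ lies in degrees $\le0$. By induction, the cone in Lemma 1(a) is finite-dimensional and lies in degrees $\le-1$. Hence $A_\nu$ and $M_\nu$ are finite-dimensional and lie in degrees $\le0$.

Now attach an open rectangle $T$ along the bottom of $Q$ or $P_1$. The union $S$ is half-open unmarked, or open, so $F(S)$ lies in degrees $\ge0$. By induction, the fibre in Lemma 1(a) lies in degrees $\ge1$. Hence $A_\nu$ and $M_\nu$ lie in degrees $\ge0$. ∎

Vertical cuts of $Q$, and of $P_3$ to the left of $0$, give a product and an action
$$A\otimes A\to A,\qquad A\otimes M\to M.$$
Horizontal cuts of $Q$, and of $P_1$ below $0$, give a coproduct and a coaction
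$$\Delta:A\to A\otimes A,\qquad\delta:M\to A\otimes M.$$

These maps do not depend on the cut: to compare two cuts, delete everything between them as well. They are associative and coassociative, as one sees by making two parallel cuts. The unit and counit come from $A_0=k$. By Lemma 2 for $Q$, the coproduct is an algebra map, where $A\otimes A$ is made an algebra using $c$.

The line $A_i=H^1_c(Q)$ has a generator $\theta_i$ with integral $1$ from left to right. It is primitive for degree reasons, and it acts on $M$. Define $\epsilon_i$ by
$$\delta(m)=1\otimes m+\sum_i\theta_i\otimes\epsilon_im+(\text{terms of higher degree in }A).$$

**Lemma 4.** *These operators satisfy (1).*

*Proof.* Take $P_3=(-2,1]\times[-1,1]$. Let $\gamma\cong\mathbb R$ be the union of its three included sides, oriented counterclockwise.

```
           x = -1
    ---------|-------------+
             |             |
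    ---------|-------* 0   |  gamma
      sigma  |             |
    ---------|-------------+
```

The open subset $P_1\subset P_3$ meets $\gamma$ in the open bottom side. By base change, $\epsilon_i$ is therefore computed as follows. Restrict from $P_3$ to $\gamma\sqcup\sigma$. Take the summand $H^1_c(\gamma)\otimes M$ in which $\gamma$ carries exactly one point, of colour $i$. Then integrate over $\gamma$. The branch of $\arg(w-z)$, for $z\in\gamma$ and $w\in\sigma$, is the one with values in $(0,2\pi)$.

Apply this to $\theta_jm$, which is the extension of $\theta_j\otimes m$ across the cut $x=-1$. By base change we may restrict first. To the left of the cut there is a single point, of colour $j$. It lies on one of three segments, and $\theta_j$ has left-to-right integral $1$ on each.

* *Bottom segment.* This contributes only if $j=i$. The branches and orientations agree, so we get $\delta_{ij}m$.
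* *Top segment.* Again we need $j=i$. The orientation is reversed. The branch between this point and the right-hand part, of total weight $\mu$, increases by $2\pi$. We get $-\delta_{ij}\zeta^{-2i\cdot\mu}m$.
* *Middle segment.* Now the point on $\gamma$ comes from $m$, and integrating over it gives $\epsilon_im$. The branch between that point and the point of colour $j$ changes from $(-\frac\pi2,\frac\pi2)$ to $(\frac\pi2,\frac{3\pi}2)$. We get $\zeta^{i\cdot j}\theta_j\epsilon_im$.

The sum is the right side of (1). ∎

## 4. Stalks detect generators and relations

Let $e:A\to k$ be the augmentation and $A^+$ its kernel. The transposes of $\Delta$ and $\delta$ make the graded dual $A^*$ an algebra and $M^*$ a left $A^*$-module.

**Lemma 5.** *Let $\nu\ne0$.*

*(a) If the stalk of $\mathcal X^\nu$ at the origin lies in degrees $\le-2$, then $(A^+\otimes_AM)_\nu\to M_\nu$ is bijective.*

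*(b) If the costalk lies in degrees $\ge2$, then $(A^{*+}\otimes_{A^*}M^*)_\nu\to M^*_\nu$ is bijective.*

*Proof.* (a) Choose $|\nu|+1$ vertical cuts of $S=[-1,1]^2$ to the left of $0$. Every divisor of degree $\nu$ misses one of them. So their complements give an open cover of $\operatorname{Sym}^\nu S$.

Making $p+1$ of the cuts leaves a half-open unmarked rectangle, $p$ rectangles of shape $Q$, and one of shape $P_3$. By Mayer–Vietoris and Lemmas 1 and 3, the stalk is therefore computed by a complex whose term in degree $-p$ is
$$C_p=\bigoplus_{\text{sets of }p+1\text{ cuts}}(A^{\otimes p}\otimes M)_\nu .$$
Its differential is the alternating sum of the maps that undo one cut. In particular
$$d(a\otimes m)=e(a)m-am,\qquad d(a\otimes b\otimes m)=e(a)b\otimes m-ab\otimes m+a\otimes bm,$$
with each term in the appropriate summand. By hypothesis, $H_0(C)=H_1(C)=0$.

The sum of the projections $C_0\to(M/A^+M)_\nu$ is surjective and kills boundaries. Hence $(M/A^+M)_\nu=0$, which proves surjectivity.

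Define $s:C_1\to(A^+\otimes_AM)_\nu$ on each summand by $s(a\otimes m)=(a-e(a))\otimes m$. The formula for $d$ shows that $s$ kills boundaries. An element of the kernel of $(A^+\otimes M)_\nu\to M_\nu$, placed in any one summand of $C_1$, is a cycle. It is therefore a boundary, and so its image in $A^+\otimes_AM$ is zero. This proves injectivity.

(b) Use $|\nu|+1$ disjoint horizontal cuts of $(-1,1)^2$ below $0$. They give a closed cover, whose Mayer–Vietoris complex computes the costalk. Its transpose is the complex $C$ for the pair $(A^*,M^*)$, so the same argument applies. ∎

**Corollary 6.** *The $\theta_i$ generate $A$, and the dual vectors $\theta_i^*$ generate $A^*$. In both cases the ideal of relations is the radical of Lusztig's form. Thus $A=\mathfrak f$.*

*Proof.* Apply Lemma 5 to $\mathcal X=\mathcal I$ and $|\nu|\ge2$. The hypotheses hold by the table, and $M=k$ by Lemma 1(b). Since $A^+\otimes_Ak=A^+/(A^+)^2$, we get a surjection $p:{}'\mathfrak f\to A$. In the same way we get a surjection $p':{}'\mathfrak f\to A^*$.

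The map $p$ respects coproducts, because $\Delta$ is multiplicative and the $\theta_i$ are primitive. So $\langle p(a),p'(b)\rangle$ has the defining properties of Lusztig's form. The pairing of $A$ with $A^*$ is perfect, so both kernels equal the radical. ∎

The transposes of the $\epsilon_i$ are the operators $\theta_i^*$ on $M^*$, and the radical is stable under reversal of words. Thus Corollary 6 and Lemma 4 show that $M\in\mathcal O$. They also show that the coaction is the map $\delta$ of §1.

We put $\Phi(\mathcal X)=M$. Kernels and cokernels of factorizable sheaves are computed degree by degree, so $\Phi$ is exact by Lemma 3.

## 5. The equivalence

Fix $\lambda$. Define $\mathcal{FS}_n$ by keeping only the sheaves and factorization isomorphisms with at most $n$ points in total. Define $\mathcal O_n$ by keeping only the weights $\lambda-\nu$ with $|\nu|\le n$, and imposing (1) only for $|\nu|<n$.

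All the arguments above in degree $\nu$ involve only degrees $\le\nu$. So they give exact functors $\Phi:\mathcal{FS}_n\to\mathcal O_n$. It suffices to prove that these are equivalences. Indeed, objects and morphisms on both sides are compatible systems of truncations, and $\Phi$ commutes with raising $\lambda$.

For $n=0$, both categories consist of finite-dimensional vector spaces. Assume the result for $n-1$. A prime will denote truncation to level $n-1$, and *top* will mean $|\nu|=n$.

**Extending a module.** Let $N\in\mathcal O_n$ have top part $V$. Put
$$L=(A^+\otimes_AN)_{\rm top},\qquad G=\big((A^{*+}\otimes_{A^*}N^*)_{\rm top}\big)^* .$$
These spaces depend only on $N'$. The action and coaction give maps
$$L\to V\to G.$$
By Corollary 6, relation (1) in degree $n-1$ says exactly that their composite is a certain map determined by $N'$. Hence every other factorization of this composite through a finite-dimensional graded space in top degree also extends $N'$ to an object of $\mathcal O_n$.

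**Extending a sheaf.** Let $\mathcal X'\in\mathcal{FS}_{n-1}$ and $|\nu|=n$. Every divisor other than $\nu\cdot0$ has a point outside some circle centred at $0$. So the right sides of (5) involve only $\mathcal X'$ there. By associativity they glue to a perverse sheaf $\mathcal F$ on the complement of the origin in $\operatorname{Sym}^\nu\mathbb C$.

Extending $\mathcal X'$ to $\mathcal{FS}_n$ means exactly extending these sheaves $\mathcal F$ across the origins as perverse sheaves. The extensions ${}^pH^0j_!\mathcal F$ and ${}^pH^0Rj_*\mathcal F$ therefore give left and right adjoints to truncation. We write them $j_!\mathcal X'$ and $j_*\mathcal X'$. By (S3) and Lemma 5,
$$L\to V\text{ is bijective for }\Phi(j_!\mathcal X'),\qquad V\to G\text{ is bijective for }\Phi(j_*\mathcal X').\tag{6}$$

Objects with zero truncation are *skyscrapers* at the origins. The functor $\Phi$ identifies them with modules concentrated in top degree.

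**Step 1. Every submodule $N\subset\Phi(\mathcal X)$ comes from a subobject of $\mathcal X$.**

By induction, $N'=\Phi(\mathcal Y')$ for a subobject $\mathcal Y'\subset\mathcal X'$. Put
$$\mathcal X_-=\operatorname{im}(j_!\mathcal Y'\to\mathcal X),\qquad\mathcal X_+=\ker\big(\mathcal X\to j_*(\mathcal X'/\mathcal Y')\big).$$
By adjunction, $\mathcal X_-\subset\mathcal X_+$. Both truncate to $\mathcal Y'$, so the quotient is a skyscraper.

By (6), the top of $\Phi(j_!\mathcal Y')$ is spanned by the images of the $\theta_i$. Hence $\Phi(\mathcal X_-)\subset N$. The image in $\Phi(j_*(\mathcal X'/\mathcal Y'))$ of a top vector of $N$ is killed by all $\epsilon_i$, so it vanishes by (6). Hence $N\subset\Phi(\mathcal X_+)$.

The subspace $N/\Phi(\mathcal X_-)$ now defines a subobject of the skyscraper $\mathcal X_+/\mathcal X_-$. Its preimage in $\mathcal X_+$ is the required subobject.

**Step 2. $\Phi$ is fully faithful.**

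If $\Phi(\mathcal X)=0$, then $\mathcal X$ is a skyscraper by induction, and so it is zero. Since $\Phi$ is exact, it is faithful and reflects isomorphisms.

Given $g:\Phi(\mathcal X)\to\Phi(\mathcal Y)$, lift its graph to a subobject of $\mathcal X\oplus\mathcal Y$ by Step 1. This subobject projects isomorphically to $\mathcal X$. So it is the graph of a morphism inducing $g$.

**Step 3. $\Phi$ is essentially surjective.**

Let $N\in\mathcal O_n$ have top part $V$, and write $N'=\Phi(\mathcal X')$. Let $K$, $J$ and $C$ be the kernel, image and cokernel of $j_!\mathcal X'\to j_*\mathcal X'$. We regard these as perverse sheaves in top degree.

Since $K$ and $C$ are skyscrapers, $\operatorname{Hom}(C,K[2])=0$. So the extension $j_*\mathcal X'$ of $C$ by $J$ lifts to an extension $\mathcal T$ of $C$ by $j_!\mathcal X'$. This gives an object $\mathcal T\in\mathcal{FS}_n$ extending $\mathcal X'$, with
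$$j_!\mathcal X'\hookrightarrow\mathcal T\twoheadrightarrow j_*\mathcal X'.$$
Let $U$ be the top of $\Phi(\mathcal T)$. By (6), $L\to U$ is injective and $U\to G$ is surjective.

Put $W=V\times_GU$. The factorization $L\to W\to G$ defines a module $\widetilde N$ extending $N'$. Since $U\to G$ is surjective, $\widetilde N$ maps onto $N$. Since $L\to U$ is injective, so is $W\to U\oplus W/L$. Thus $\widetilde N$ embeds in $\Phi(\mathcal T\oplus\mathcal S)$, where $\mathcal S$ is the skyscraper with fibre $W/L$.

By Step 1 and exactness, the essential image of $\Phi$ is closed under submodules and quotients. So it contains $N$. This completes the induction. ∎

## 6. Tensor product and braiding

Let $M_a=\Phi(\mathcal X_a)$. Base change, Künneth and Lemmas 1 and 2 apply unchanged with several marked points. The coefficients of $F(S)$ are then glued from the marked points lying in $S$.

Fix $P_1\subset P_2\subset P_3$, and let $z_1,z_2$ vary in their interior. By Lemma 1 we may put
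$$E_z=F(P_1)=F(P_2)=F(P_3).$$
These are the stalks of a direct image $E$ with proper supports, on the space of pairs $z$. Cuts to the left of both points, or below both, give an action and a coaction of $A$ on $E$.

* If $\operatorname{Re}z_1<\operatorname{Re}z_2$, a vertical cut of $P_1$ or $P_2$ between the points gives $v:M_1\otimes M_2\to E_z$.
* If $\operatorname{Im}z_1<\operatorname{Im}z_2$, a horizontal cut of $P_2$ or $P_3$ between the points gives $h:E_z\to M_1\otimes M_2$.

As before, these maps do not depend on the choices. In each case the deleted rectangle is half-open, so $v$ and $h$ are isomorphisms by Lemma 1. Write $v'$ and $h'$ for the same maps with the indices exchanged.

All four maps are defined in families, and their domains cover the space of pairs. So $E$ is a local system, and they are flat trivializations of it.

We now apply Lemma 2 four times. Each array shows the values of $F$ on the four pieces, as they lie in the plane.

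**(i)** Cut $P_3$ into $\begin{pmatrix}A&M_2\\A&M_1\end{pmatrix}$. Since $\theta_i$ is primitive, $h$ carries the operator $\theta_i$ on $E_z$ to the operator (2).

**(ii)** Cut $P_1$ into $\begin{pmatrix}M_1&M_2\\A&A\end{pmatrix}$. Taking the component in $A_i$ shows that $v^{-1}$ carries the operator $\epsilon_i$ on $E_z$ to the operator (2).

**(iii)** Let $z_1$ lie to the lower left of $z_2$. Cut $P_2$ into $\begin{pmatrix}k&M_2\\F(S)&k\end{pmatrix}$, where $S$ is the piece containing $z_1$. Then $hv$ is the composite $M_1\xrightarrow{\rm res}F(S)\xrightarrow{\rm ext}M_1$ tensored with the identity of $M_2$. Both arrows commute with restriction to the segment joining the left side to $z_1$. Hence $hv=1$. Likewise $h'v'=1$.

**(iv)** Let $z_1$ lie to the upper left of $z_2$. Cut $P_2$ into $\begin{pmatrix}M_1&k\\A&M_2\end{pmatrix}$. This gives
$$h'v=(\mathrm{action}\otimes1)(1\otimes c)(\delta\otimes1)=R.$$

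The domain of $v$ is connected. So (i)–(iii) show that $v$ is everywhere an isomorphism of modules. Along a clockwise half-turn starting at real points $z_1<z_2$, the trivializations $v$, $h'$ and $v'$ apply in turn. By (iii) and (iv), the monodromy from $v$ to $v'$ is $R$.

**Passing to nearby cycles.** Let $S$ be a locally closed finite union of rectangles with $0$ in its interior. Work near a divisor $\beta\cdot0+D$ with $0\notin D$, and with $z$ small. There the family $\mathcal X_z$ is the external product of its degree $\beta$ part with a fixed sheaf near $D$. The condition of lying in $\operatorname{Sym}S$ involves only the second factor.

By (S4), nearby cycles therefore commute with restriction to $\operatorname{Sym}S$ followed by extension by zero. Since $S$ is bounded, they also commute with the direct image. So $F(S)$ of the nearby cycle sheaf is the nearby fibre of the family of complexes $F(S)$. This is compatible with extension, restriction, factorization and monodromy.

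Thus $v$ gives a natural isomorphism of modules
$$\Phi(\mathcal X_1)\otimes\Phi(\mathcal X_2)\cong\Phi(\mathcal X_1\otimes\mathcal X_2),$$
which carries $R$ to the geometric braiding.

**Associativity and unit.** For three real points $z_1<z_2<z_3$, two vertical cuts give a flat trivialization $M_1\otimes M_2\otimes M_3\to E_z$. By the compatibility with nearby cycles just proved, $\Phi$ takes the two comparison maps defining the associator to the corresponding maps for this constant family. These are identities.

By transitivity of extension, the trivialization equals both $v(v\otimes1)$ and $v(1\otimes v)$. So $v$ respects associators. If one factor is $\mathcal I$, then $v$ is an extension map between rectangles of shape $P_1$, hence the identity. So $v$ respects units.

Therefore $\Phi$ is an equivalence of braided tensor categories. ∎

## 7. Identification with vanishing cycles

It remains to check that $M_\nu$ is the space of vanishing cycles in the statement. For $\nu=0$, both are $\mathcal X^0$.

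Let $\nu\neq0$, let $Z=\operatorname{Sym}^\nu\mathbb C$, and let $f$ be the sum of the coordinates. By homogeneity, the vanishing cycles at the origin are the relative cohomology
$$R\Gamma(Z,\{\operatorname{Re}f<0\};\mathcal X^\nu).$$
Let $\Omega\subset Z$ be the set of divisors having a point with negative real part. Consider the flow on the plane that multiplies negative real parts by $e^s$ and fixes the right half-plane. It preserves the strata of $Z$. We apply (S2) three times.

1. The flow retracts both $\Omega$ and $\{\operatorname{Re}f<0\}$ onto $\{\operatorname{Re}f\le-1\}$. So we may replace the second set by $\Omega$.
2. Dilation retracts $(Z,\Omega)$ onto $(Z_1,Z_1\cap\Omega)$, where $Z_1=\operatorname{Sym}^\nu([-1,1]^2)$.
3. The flow retracts $Z_1\cap\Omega$ onto the divisors in $Z_1$ with a point on the left side of the square.

The complement of this last set in $Z_1$ is $\operatorname{Sym}^\nu P_3$. So the vanishing cycles are $F(P_3)_\nu=M_\nu$. This completes the proof of the theorem. ∎

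**Remark on terminology.** The operator $\theta_i$ is the coboundary from divisors with one point of colour $i$ at the missing end of $\sigma$. This is the *canonical map*. The operator $\epsilon_i$ integrates over a point travelling around all the others, as in Lemma 4. This is the *variation map*.

In [BFS] the variation map is introduced instead as the transpose of the canonical map, using Poincaré duality followed by a quarter turn. That operation exchanges included and omitted sides, and turns $P_3$ with its vertical cuts into $P_1$ with its horizontal cuts. Defining both maps directly, with the signs and orientations fixed above, is what makes duality unnecessary.
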